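\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\def\E{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\ind{{\bf 1}}
\def\eqdef{\triangleq}

\begin{document}

\title{\textbf{A Short Derivation of the Heavy Tails\\ Induced by Retransmissions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A data unit of random size $L$ is sent over a channel that works for i.i.d.\ periods distributed as $A$, and every failure restarts the transmission. Jelenkovi\'c and Tan classified the tails of the number of attempts $N$ and of the total time $T$ according to the function $\Phi$ in the relation $1/\Pr[L>x]\approx\Phi(1/\Pr[A>x])$. We give a short and elementary proof of this classification.

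\noindent More precisely, one integral formula for $\Pr[N>n]$ yields the exact asymptotics by dominated convergence. The same formula shows, with no regularity assumption, that $-\log\Pr[N>n]\sim\inf_y\{n/y+h(y)\}$, where $h$ is the hazard function of the mean number of attempts given $L$. The very heavy, Weibull and nearly exponential regimes are three evaluations of this infimum. One Chernoff bound then carries the results over to $T$, under weaker conditions in the power law and Weibull cases.

\noindent We also show that the remaining theorem on $T$ is false as stated in the 2007 version of their paper, and we give a necessary and sufficient condition for its conclusion when the channel periods have finite means.

\vspace{0.3cm}
\noindent\textbf{Keywords}: Retransmissions, Restarts, Channels with failures, Heavy tails, Power laws, Weibull distributions, Laplace's method.
\end{abstract}

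\section{Introduction}\label{s:intro}

Communication protocols commonly recover from a failure by sending the data again, and computing systems often restart an interrupted job from its beginning. A long data unit is unlikely to get through in any one attempt. As a result, the delay can be heavy-tailed even when both the data sizes and the working periods of the channel have light tails.

Power law delays in this model were found in \cite{FSL05,SLFA06}, and were derived for proportional hazard functions in \cite{JT07}. Asmussen et al.\ \cite{AFLRS08} treated the total time for distributions with densities and instantaneous repairs. They combined Cram\'er--Lundberg estimates with Tauberian theorems and separate integral computations. Bounded data units are studied in \cite{JS12}. The classification that concerns us is due to Jelenkovi\'c and Tan \cite{JT}. It consists of four theorems on the number of attempts $N$ and three on the total time $T$. For $N$, their proofs invert $\Phi$ and cut an expectation into slices; in the Weibull and nearly exponential cases, they then smooth the exponent and locate the largest slice by estimating derivatives. For $T$, they use Nagaev's inequalities \cite{Na79}, a bound on the workload of a queue, and large deviation results for truncated subexponential sums.

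Our proof replaces these steps with two arguments. First, let $e^{-h(y)}$ be the tail of the mean number of attempts given the data size. Then $\Pr[N>n]$ is essentially
\[
\int_0^\infty e^{-u-h(n/u)}\,du .
\]
If $J$ is the infimum of $u+h(n/u)$, the integrand is at most $e^{-J}$, and it is also at most $e^{-u}$. Hence the integral is at most $(1+J)e^{-J}$, which is sharp on the logarithmic scale for every $h$. Second, after truncation at a level $b$, a single Chernoff bound with parameter $1/b$ compares $T$ with $N$. The regimes for $T$ differ only in the choice of the truncation levels.

The ingredients are classical. The first argument is a form of Laplace's method. Voss \cite{Vo09} applies the Laplace principle to the same type of integral when $h$ is a power, in connection with de Bruijn's Tauberian theorem \cite[Theorem 4.12.9]{BGT}. Our proof of the exact asymptotics is the usual dominated convergence proof of Karamata's Abelian theorem or of Breiman's lemma \cite{Br65}. Truncation followed by a Chernoff bound is the method of \cite{Na79}, and related results on sums with a heavy-tailed number of terms appear in \cite{RS08,DFK10}. The plan of deducing $T$ from $N$, and the lower bound on $T$, come from \cite{JT07,JT}. We use none of these results in the proofs.

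Theorems 2.1--2.7 below carry the numbers of their counterparts in \cite{JT}; all our references are to the version of September 2007. Theorems \ref{t:exact}--\ref{t:nearly}, on $N$, are proved at full strength, and the growth condition in Theorem \ref{t:slow} is shown to be necessary as well. Theorems \ref{t:Texact} and \ref{t:Tweibull}, on $T$, are proved under weaker hypotheses than in \cite{JT}. Theorem 2.6 of \cite{JT} is false as stated, and our Theorem \ref{t:Tslow} is a corrected form of it. Of the auxiliary results in \cite{JT}, we revisit only the one on the critical growth rate $e^{\sqrt{\log n}}$.

The model is defined in Subsection \ref{ss:model}. Subsection \ref{ss:N} contains the results on $N$ with their complete proofs, and Subsection \ref{ss:T} states the results on $T$. Section \ref{s:impl} discusses the role of the off periods, and Section \ref{s:proofs} gives the proofs for $T$.

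\subsection{Description of the Model}\label{ss:model}

Let $L$ be the data size, $\{A,A_i\}_{i\ge1}$ the i.i.d.\ on periods of the channel, and $\{U,U_i\}_{i\ge1}$ its i.i.d.\ off periods. All these variables are nonnegative, finite and mutually independent.

\begin{definition}
The number of attempts and the total transmission time are
\[
N\eqdef\inf\{n:A_n\ge L\},\qquad T\eqdef\sum_{i=1}^{N-1}(A_i+U_i)+L .
\]
\end{definition}

Write $\bar F(x)\eqdef\Pr[L>x]$ and $\bar G(x)\eqdef\Pr[A>x]$. As in \cite{JT}, $L$ has no atoms and both tails are positive for all $x$. The distribution of $A$ may have atoms. We write $a\sim b$ for $a/b\to1$, $a\gtrsim b$ for $\liminf a/b\ge1$, and $\wedge,\vee$ for minimum and maximum.

We need three standard facts about a function $R$ that is regularly varying with index $\rho$ \cite[Sections 1.2--1.5]{BGT}. First, $R(cx)/R(x)\to c^\rho$ uniformly for $c$ in compact subsets of $(0,\infty)$. Second, $R(x)=x^{\rho+o(1)}$. Third, if $\rho>0$, then $R$ is asymptotically equivalent to a non-decreasing function.

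\section{Main Results}\label{s:results}

\subsection{Asymptotics of the Number of Attempts $N$}\label{ss:N}

Define
\[
Z\eqdef 1/\bar G(L),\qquad H(y)\eqdef\Pr[Z>y],\qquad h(y)\eqdef-\log H(y).
\]
The function $h$ is finite, nonnegative and non-decreasing, and it tends to infinity. Every assumed relation between $\bar F$ and $\bar G$ enters through the following lemma.

\begin{lemma}\label{l:tail}
Let $f(v)$ be $v$, $\log v$ or $\log\log v$, and let $\varphi$ be asymptotically equivalent to a positive, eventually non-decreasing function. If $f(1/\bar F(x))\sim\varphi(1/\bar G(x))$, then $f(1/H(y))\sim\varphi(y)$.
\end{lemma}

\begin{proof}
We may take $\varphi$ itself to be eventually non-decreasing. Let $x_y\eqdef\sup\{x:1/\bar G(x)\le y\}$. Then $x_y\to\infty$, and $H(y)=\bar F(x_y)$ because $L$ has no atoms. Fix $0<\epsilon<1$ and let $y$ be large. For $x$ slightly below $x_y$ we have $1/\bar G(x)\le y$, so $f(1/\bar F(x))\le(1+\epsilon)\varphi(y)$. For $x>x_y$ we have $1/\bar G(x)>y$, so $f(1/\bar F(x))\ge(1-\epsilon)\varphi(y)$. Now let $x\to x_y$ from each side and use the continuity of $\bar F$.
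\end{proof}

Since $\Pr[A=L]=0$, we have $\Pr[N>n\mid L]=(1-1/Z)^n=\int_{n/Z}^n(1-u/n)^{n-1}du$. Taking expectations gives
\begin{equation}\label{e:rep}
\Pr[N>n]=\int_0^n\Bigl(1-\frac un\Bigr)^{n-1}H\Bigl(\frac nu\Bigr)\,du,
\qquad\text{where }\Bigl(1-\frac un\Bigr)^{n-1}\le e^{1-u}.
\end{equation}
Next, define
\[
J(n)\eqdef\inf_{y>0}\Bigl\{\frac ny+h(y)\Bigr\}.
\]
By considering $y\le z$ and $y\ge z$ separately, we see that, for every $z>0$,
\begin{equation}\label{e:test}
\frac nz\wedge h(z)\;\le\;J(n)\;\le\;\frac nz+h(z).
\end{equation}

\begin{proposition}\label{p:master}
As $n\to\infty$, we have $J(n)\to\infty$, $J(n)=o(n)$ and
\[
-\log\Pr[N>n]\sim J(n).
\]
\end{proposition}

\begin{proof}
The first two claims follow from (\ref{e:test}) with $z$ fixed and arbitrarily large. Write $J=J(n)$. For the \emph{upper bound}, note that $e^{-u}H(n/u)\le e^{-J}\wedge e^{-u}$. Thus, by (\ref{e:rep}),
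\[
\Pr[N>n]\le e\int_0^\infty\bigl(e^{-J}\wedge e^{-u}\bigr)\,du=e\,(1+J)\,e^{-J}.
\]
For the \emph{lower bound}, choose $y=y(n)$ with $n/y+h(y)\le J+1$. Then $y\ge n/(J+1)\to\infty$, and
\[
\Pr[N>n]\ge(1-1/y)^nH(y)\ge e^{-n/(y-1)-h(y)}\ge e^{-(J+1)y/(y-1)}.\qedhere
\]
\end{proof}

\subsubsection{Very Heavy Tails}

\begin{theorem}\label{t:exact}
Let $1/\bar F(x)\sim\Phi(1/\bar G(x))$, where $\Phi$ is regularly varying with index $\alpha\ge0$, and is eventually non-decreasing if $\alpha=0$. Then
\[
\Pr[N>n]\sim\frac{\Gamma(\alpha+1)}{\Phi(n)}.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{l:tail}, $H\sim1/\Phi$, so $H(n/u)/H(n)\to u^\alpha$ for each $u>0$. The ratio $H(y/2)/H(y)$ is bounded on $(0,\infty)$, say by $2^d$. Iterating this bound and using monotonicity gives $H(n/u)/H(n)\le(1+2u)^d$ for all $u>0$. Hence, dominated convergence in (\ref{e:rep}) yields $\Pr[N>n]/H(n)\to\int_0^\infty e^{-u}u^\alpha\,du$.
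\end{proof}

The next results assume only that
\begin{equation}\label{e:log}
\Phi\text{ is eventually non-decreasing and }\ \log(1/\bar F(x))\sim\log\Phi(1/\bar G(x)).
\end{equation}
By Lemma \ref{l:tail}, this gives $h\sim\log\Phi$; in particular, $\log\Phi\to\infty$. In view of Proposition \ref{p:master}, all that remains is to evaluate $J(n)$.

\begin{theorem}\label{t:slow}
Assume (\ref{e:log}) with $l\eqdef\log\Phi$ slowly varying. Then $-\log\Pr[N>n]\sim l(n)$ if and only if
\begin{equation}\label{e:growth}
l\bigl(x/l(x)\bigr)\sim l(x).
\end{equation}
\end{theorem}

\begin{proof}
Taking $z=n/l(n)$ on the left of (\ref{e:test}) and $z=n$ on the right gives
\[
l(n)\wedge h\bigl(n/l(n)\bigr)\le J(n)\le1+h(n).
\]
Under (\ref{e:growth}), both sides are equivalent to $l(n)$.

Conversely, $z=n/(\epsilon l(n))$ gives $J(n)\le\epsilon l(n)+(1+o(1))\,l(n/l(n))$ for each $\epsilon>0$. So $J(n)\sim l(n)$ forces $l(n/l(n))\gtrsim l(n)$. The reverse inequality holds by monotonicity, and slow variation extends the equivalence from integers to real $x$.
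\end{proof}

Beyond the growth rate $e^{\sqrt{\log n}}$, the same two bounds give the correction found in Proposition~2.5 of \cite{JT}.

\begin{proposition}
Assume (\ref{e:log}) with $l(x)\eqdef\log\Phi(x)=e^{\lambda(\log x)^\delta}$, where $\lambda>0$ and $1/2<\delta<1$. Then
\[
\log\bigl(-\log\Pr[N>n]\bigr)-\log l(n)\sim-\delta\lambda^2(\log n)^{2\delta-1}.
\]
\end{proposition}

\begin{proof}
Let $z$ solve $n/z=l(z)$, and put $s=\log n$, $w=\log z$. Then $s-w=\lambda w^\delta$, so $w\sim s$. By (\ref{e:test}), $\log J(n)=\lambda w^\delta+O(1)$. Finally, $\lambda w^\delta-\lambda s^\delta\sim-\lambda\delta s^{\delta-1}(s-w)\sim-\delta\lambda^2s^{2\delta-1}\to-\infty$.
\end{proof}

\subsubsection{Weibull Tails}

For $\beta>0$, set
\[
C_\beta\eqdef\min_{c>0}\Bigl\{\frac1c+c^\beta\Bigr\}=\beta^{\frac1{\beta+1}}+\beta^{-\frac\beta{\beta+1}}.
\]

\begin{theorem}\label{t:weibull}
Assume (\ref{e:log}) with $\log\Phi(x)=x^\beta\ell(x)$, where $\beta>0$ and $\ell$ is slowly varying with
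\begin{equation}\label{e:ell}
\ell\Bigl(\bigl(x/\ell(x)\bigr)^{\frac1{\beta+1}}\Bigr)\sim\ell(x).
\end{equation}
Then
\[
-\log\Pr[N>n]\sim C_\beta\,q(n),\qquad\text{where } q(x)\eqdef(\log\Phi(x))^{\frac1{\beta+1}}.
\]
\end{theorem}

\begin{proof}
Put $y_x\eqdef x/q(x)=(x/\ell(x))^{1/(\beta+1)}$. Condition (\ref{e:ell}) says exactly that
\begin{equation}\label{e:scale}
\log\Phi(y_x)\sim q(x).
\end{equation}
Substituting $y=cy_n$ in the definition of $J$ gives
\[
\frac{J(n)}{q(n)}=\inf_{c>0}\Bigl\{\frac1c+\frac{h(cy_n)}{q(n)}\Bigr\}.
\]
Choose $K$ with $K\wedge K^\beta>C_\beta$. On $[1/K,K]$, the expression in braces converges uniformly to $1/c+c^\beta$. Outside this interval it is at least $K\wedge(h(Ky_n)/q(n))$, which tends to $K\wedge K^\beta$. Thus the infimum tends to $C_\beta$.
\end{proof}

\subsubsection{Nearly Exponential Tails}

\begin{theorem}\label{t:nearly}
Let $R$ be regularly varying with index $\gamma>0$, and let $R^\leftarrow$ be an asymptotic inverse, so that $R^\leftarrow(x)\to\infty$ and $R(R^\leftarrow(x))\sim x$. If $\log(1/\bar F(x))\sim e^{R(1/\bar G(x))}$, or more generally if $\log\log(1/\bar F(x))\sim R(1/\bar G(x))$, then
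\[
-\log\Pr[N>n]\sim\frac n{R^\leftarrow(\log n)}.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{l:tail}, $\log h\sim R$. Fix $c>0$ and put $z=cR^\leftarrow(\log n)$. Then $h(z)=n^{c^\gamma+o(1)}$, while $n/z=n^{1+o(1)}$. Therefore, (\ref{e:test}) gives $J(n)\gtrsim n/z$ if $c>1$, and $J(n)\le(1+o(1))\,n/z$ if $c<1$. Let $c\to1$.
\end{proof}

\subsection{Asymptotics of the Total Time $T$}\label{ss:T}

Let $\mu\eqdef\E[A+U]$. The following comparison does not involve $\Phi$. Its \textbf{proof}, and those of the three theorems after it, are in Section \ref{s:proofs}.

\begin{lemma}\label{l:compare}
Let $\mu<\infty$ and $0<\epsilon<1$. Let $\kappa\in[0,1)$ satisfy $\E[Ue^{U^\kappa}]<\infty$; the value $\kappa=0$ is always allowed. Then there exist $b_0,\nu>0$ such that, for all $t>0$ and $b\ge b_0$,
\begin{align}
\Pr[T>t]&\le\Pr\Bigl[N>\frac{(1-\epsilon)t}\mu\Bigr]+e^{-\frac{\epsilon t}{2b}}+\Pr[L>b]+\E\Bigl[N\wedge\frac t\mu\Bigr]\,\Pr\bigl[U>b^{\frac1{1-\kappa}}\bigr],\label{e:up}\\
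\Pr[T>t]&\ge\Pr\Bigl[N>\Bigl\lceil\frac{(1+\epsilon)t}\mu\Bigr\rceil\Bigr]-e^{-\nu t}.\label{e:low}
\end{align}
\end{lemma}

\begin{theorem}\label{t:Texact}
Assume the conditions of Theorem \ref{t:exact} with $\alpha>0$. If $\E A$, $\E[L^{\alpha+\theta}]$ and $\E[U^{(\alpha\vee1)+\theta}]$ are finite for some $\theta>0$, then
\[
\Pr[T>t]\sim\frac{\Gamma(\alpha+1)\,\mu^\alpha}{\Phi(t)}.
\]
\end{theorem}

\begin{theorem}\label{t:Tslow}
Assume the conditions of Theorem \ref{t:slow}, including (\ref{e:growth}), and let $\mu<\infty$. Then $-\log\Pr[T>t]\sim l(t)$ if and only if
\begin{equation}\label{e:off}
\E[N\wedge t]\;\Pr[U>t]\le e^{-(1+o(1))\,l(t)}.
\end{equation}
\end{theorem}

\begin{theorem}\label{t:Tweibull}
Assume the conditions of Theorem \ref{t:weibull}. If $\E A<\infty$ and $\Pr[U>x]=O\bigl(e^{-q(x)^{1+\delta}}\bigr)$ for some $\delta>0$, then
\[
-\log\Pr[T>t]\sim C_\beta\,\mu^{-\frac\beta{\beta+1}}\,q(t).
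\]
\end{theorem}

\begin{remark}
In \cite{JT}, Theorem 2.5 also requires $\E[A^{1+\theta}]<\infty$. Theorem 2.7 there also requires bounds on the tails of $L$ and $A$, together with a balance between their exponents. We avoid the latter conditions by using $x\bar G(x)\to0$, a consequence of $\E A<\infty$ that is exploited in \cite{AFLRS08} for $U=0$. There is no conflict with Proposition 2.7 of \cite{JT}, since $\log\Phi$ is slowly varying in that example.
\end{remark}

\section{Implications for the Off Periods}\label{s:impl}

Condition (\ref{e:off}) says that a long delay should not be more easily produced by one long off period than by many attempts. In place of (\ref{e:off}) and $\mu<\infty$, Theorem 2.6 of \cite{JT} assumes that, for some $\delta>0$,
\begin{equation}\label{e:JT}
\Pr[L>x]=O\bigl(\Phi(x)^{-1-\delta}\bigr),\qquad\Pr[U>x]=O\bigl(\Phi(x)^{-1-\delta}\bigr).
\end{equation}
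The argument given there uses $\E U<\infty$, and it omits the number of summands from a union bound on the off periods. The two examples below show that both points matter.

\begin{example}
Take $\bar G(x)=e^{-x}$, $\bar F(x)=e^{-x/4}$, and $\Pr[U>x]=x^{-1/2}$ for $x\ge1$. Then $\Phi(x)=x^{1/4}$, and (\ref{e:JT}) holds with $\delta=1$. With $m=\lceil\sqrt t\,\rceil$, Theorem \ref{t:exact} gives
\[
\Pr[T>t]\ge\Pr[N>m]\;\Pr\bigl[\max_{i\le m}U_i>t\bigr]\sim(1-e^{-1})\,\Gamma(5/4)\,t^{-1/8}.
\]
This contradicts the asserted decay $t^{-1/4+o(1)}$.
\end{example}

\begin{example}
Adding $\E U<\infty$ to (\ref{e:JT}) is not enough. Let $\Psi(s)$ be $\sqrt s$ plus twice the length of $[0,s]\cap\bigcup_{k\ge2}[2\,k!,3\,k!]$. Take $\bar G(x)=e^{-x}$, $\bar F(x)=e^{-\Psi(x)}$, and $\Pr[U>x]=x^{-7/6}$ for $x\ge1$. Then $l(x)=\Psi(\log x)$ is slowly varying and satisfies (\ref{e:growth}), because $\Psi$ is Lipschitz on $[1,\infty)$ and tends to infinity. Since $\sqrt s\le\Psi(s)\le(2/3+o(1))s$, condition (\ref{e:JT}) holds with $\delta=1/2$. For $n=\lfloor e^{2\,k!}\rfloor$ and $t=e^{3\,k!}$, we have $l(n)=o(k!)$ and $l(t)\sim2\,k!$. Hence, by Theorem \ref{t:slow},
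\[
\E[N\wedge t]\,\Pr[U>t]\ge n\,\Pr[N>n]\,t^{-7/6}=e^{-(3/4+o(1))\,l(t)},
\]
and (\ref{e:off}) fails.
\end{example}

On the other hand, when $\E U<\infty$, condition (\ref{e:off}) holds in each of the following cases.
\begin{enumerate}
\item $t\,\Pr[U>t]=O(1/\Phi(t))$. This is immediate.
\item $l(t)\gtrsim\log t$ and (\ref{e:JT}) holds. Here $\E[N\wedge t]\le t^{o(1)}$ by Theorem \ref{t:slow}.
\item $l(t)\sim\alpha\log t$ with $0<\alpha<1$. Here $\E[N\wedge t]\le t^{1-\alpha+o(1)}$ and $\Pr[U>t]\le\E U/t$.
\end{enumerate}

Finally, the assumption $\E A<\infty$ in Theorem \ref{t:Tslow} already follows from the first half of (\ref{e:JT}). To see this, let $c=1+\delta/2$, and let $x_k$ be the point at which the eventually monotone function $l$ crosses $c^k$. By slow variation, $l(x_k)\sim c^k$. For $z_k\eqdef1/\bar G(x_k)$, relations (\ref{e:log}), (\ref{e:growth}) and (\ref{e:JT}) give $l(z_k/l(z_k))\sim l(z_k)\gtrsim(1+\delta)c^k$. So, for large $k$, we have $z_k/l(z_k)\ge x_{k+1}$ and
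\[
\int_{x_k}^{x_{k+1}}\bar G(x)\,dx\le\frac{x_{k+1}}{z_k}\le\frac1{l(z_k)}\le c^{-k},
\]
which is summable. Thus Theorem \ref{t:Tslow} decides every instance of Theorem 2.6 of \cite{JT} with $\E U<\infty$. We do not treat $\E U=\infty$.

\section{Proofs}\label{s:proofs}

\subsection{Proof of Lemma \ref{l:compare}}

We start with the \emph{upper bound}. Put $n=\lfloor(1-\epsilon)t/\mu\rfloor$, $c=b^{1/(1-\kappa)}$ and
\[
X_i\eqdef A_i\wedge b+U_i\ind(U_i\le c).
\]
Suppose that $N\le n$, $L\le b$, and $U_i\le c$ for all $i<N$. Then $A_i<L\le b$ for $i<N$, and $L\le A_N\wedge b$, so $T\le X_1+\dots+X_n$. Since $N$ is independent of $\{U_i\}$, a union bound gives
\[
\Pr[T>t]\le\Pr[N>n]+\Pr[L>b]+\sum_{i=1}^n\Pr[N>i]\,\Pr[U>c]+\Pr\Bigl[\sum_{i=1}^nX_i>t\Bigr].
\]
Here $\sum_{i\le n}\Pr[N>i]\le\E[N\wedge n]$, so only the last term remains to be bounded.

By the choice of $c$, we have $X_1/b\le1+U_1^\kappa$. Hence $X_1e^{X_1/b}$ is dominated by the integrable variable $(A_1+U_1)e^{1+U_1^\kappa}$, and $\E[X_1e^{X_1/b}]\to\mu$ as $b\to\infty$. Using $e^x\le1+xe^x$, we obtain $\E[e^{X_1/b}]\le e^{(1+\epsilon/2)\mu/b}$ for all large $b$. Therefore,
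\[
\Pr\Bigl[\sum_{i=1}^nX_i>t\Bigr]\le e^{-t/b}\,e^{(1-\epsilon)(1+\epsilon/2)t/b}\le e^{-\epsilon t/(2b)},
\]
which proves (\ref{e:up}).

For the \emph{lower bound}, put $n=\lceil(1+\epsilon)t/\mu\rceil$ and $S_n=\sum_{i\le n}(A_i+U_i)$. Since $T\ge S_n$ on $\{N>n\}$, we have $\Pr[T>t]\ge\Pr[N>n]-\Pr[S_n\le t]$. As $s\downarrow0$, $(1-\E[e^{-s(A+U)}])/s\to\mu$, so we can fix $s>0$ with $\E[e^{-s(A+U)}]\le e^{-s\mu/(1+\epsilon/2)}$. Then $\Pr[S_n\le t]\le e^{st-sn\mu/(1+\epsilon/2)}\le e^{-\nu t}$ with $\nu=s\epsilon/(2+\epsilon)$. \qed

\medskip
By Proposition \ref{p:master}, $\Pr[N>n]=e^{-o(n)}$, so the term $e^{-\nu t}$ in (\ref{e:low}) is always negligible. Letting $t\to\infty$ and then $\epsilon\to0$, the lower bounds on $\Pr[T>t]$ in Theorems \ref{t:Texact}, \ref{t:Tslow} and \ref{t:Tweibull} follow from Theorems \ref{t:exact}, \ref{t:slow} and \ref{t:weibull}, respectively. For the upper bounds, it remains to choose $b$ and $\kappa$ and to check the last three terms of (\ref{e:up}), which we call the error terms.

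\subsection{Proof of Theorem \ref{t:Texact}}

Take $\kappa=0$ and $b=t^{1-\eta}$, where $0<\eta<\alpha\wedge1$. Theorem \ref{t:exact} gives $\Pr[N>n]=O(n^{-(\alpha\wedge1)+\eta})$, and hence $\E[N\wedge(t/\mu)]=O(t^{1-(\alpha\wedge1)+\eta})$. By Markov's inequality,
\[
\Pr[L>b]=O\bigl(t^{-(1-\eta)(\alpha+\theta)}\bigr),\qquad\Pr[U>b]=O\bigl(t^{-(1-\eta)((\alpha\vee1)+\theta)}\bigr).
\]
Since $(\alpha\wedge1)+(\alpha\vee1)=\alpha+1$, for small $\eta$ all three error terms are $O(t^{-\alpha-\theta/2})=o(1/\Phi(t))$. Thus $\limsup\Phi(t)\Pr[T>t]\le\Gamma(\alpha+1)(\mu/(1-\epsilon))^\alpha$. Let $\epsilon\to0$. \qed

\subsection{Proof of Theorem \ref{t:Tslow}}

Assume (\ref{e:off}). Take $\epsilon=1/2$, $\kappa=0$ and $b=t/(4l(t))$, so that $l(b)\sim l(t)$ by (\ref{e:growth}). The first two terms of (\ref{e:up}) are $e^{-(1+o(1))l(t)}$. Since $\E A<\infty$, we have $1/\bar G(b)\ge b$ for large $t$, so (\ref{e:log}) gives $-\log\Pr[L>b]\gtrsim l(b)$. Finally, $\E[N\wedge(t/\mu)]=O(l(t))\,\E[N\wedge b]$, so the last term is at most $e^{-(1+o(1))l(t)}$ by (\ref{e:off}) applied at $b$. This proves the upper bound.

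Conversely, put $p=\Pr[U>t]$ and $M=(N-1)\wedge\lfloor t\rfloor$. Since $\E U<\infty$, we have $pM\le pt\le1$ for large $t$, and then
\[
\Pr[T>t]\ge\Pr\bigl[U_i>t\text{ for some }i\le M\bigr]=\E\bigl[1-(1-p)^M\bigr]\ge\tfrac12\,p\,\E M .
\]
Also, $\E[N\wedge t]\le1+\E M$ and $\E M\ge\Pr[N>1]>0$. Hence the left side of (\ref{e:off}) is $O(\Pr[T>t])$, which proves necessity. \qed

\subsection{Proof of Theorem \ref{t:Tweibull}}

The function $q$ is regularly varying with index $\rho\eqdef\beta/(\beta+1)$. Choose $\kappa$ with $\rho<\kappa<1\wedge((1+\delta)\rho)$. Then $\E[Ue^{U^\kappa}]<\infty$, $\Pr[U>t]=O(e^{-t^\kappa})$ and $q(t)=o(t^\kappa)$.

Take $b=t/(Kq(t))=y_t/K$ for a constant $K$. The first error term equals $e^{-\epsilon Kq(t)/2}$. Since $\E A<\infty$, we have $1/\bar G(b)\ge K^2b=Ky_t$ for large $t$. So (\ref{e:log}) and (\ref{e:scale}) give $-\log\Pr[L>b]\gtrsim K^\beta q(t)$. Finally, $b=t^{1-\rho+o(1)}$ exceeds $t^{1-\kappa}$ for large $t$, so the last error term is $O(te^{-t^\kappa})$.

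By Theorem \ref{t:weibull}, for large $K$ all three error terms are negligible compared with the first term of (\ref{e:up}). Therefore $-\log\Pr[T>t]\gtrsim C_\beta((1-\epsilon)/\mu)^\rho q(t)$. Let $\epsilon\to0$. \qed

\end{document}
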